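\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\title{Operating window of finite-time Ising and other spin heat engines\\ at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From simulations with second-order transition rates, Katoorani \emph{et al.} found that the work spent on coupling and decoupling the reservoirs disables fast Otto cycles of a two-dimensional Ising model.
We derive this effect from the exact dynamics, for any coupling strength $\Gamma$, any number of spins, and any spin Hamiltonian with a bounded local energy scale.
For reservoirs of large bandwidth $\delta$, it is governed by $L=\ln(\delta/T_h)$.
To leading order in $L$, work extraction requires $\Gamma<\pi(T_h-T_c)\ln2/(2L)$, while cooling requires $\Gamma<\pi T_c\ln2/L$ and a cold stroke longer than $1.143\,L/T_c$.
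None of these three constants can be improved.
The largest possible power per spin vanishes as $1/L$.
For frictionless working fluids, including the Ising model, we obtain the exact asymptotics of the critical coupling, the shortest useful stroke and the maximum power.
At maximum power, switching consumes half of the work, and a cycle with ideal Otto efficiency $\eta_{\rm O}$ runs at efficiency $2\eta_{\rm O}/(4-\eta_{\rm O})$.
\end{abstract}

\maketitle

\section{Introduction}

A thermal machine that runs in strokes is connected to its reservoirs and disconnected again in every cycle.
In a macroscopic device the energy needed for this is a surface effect.
In a quantum heat engine~\cite{cangemi,kosloff} it can be as large as the output.
The coupling should therefore be strong to transfer heat quickly, but weak to keep the switching cheap, and it is natural to ask which couplings and stroke durations allow a machine to work at all.

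This question has been approached in three ways.
First, one can expand in the coupling while keeping the finite contact time, which already reveals a switching cost~\cite{shirai}.
Second, small working fluids can be treated at strong coupling by reaction coordinates~\cite{newman17,newman20}, by numerically exact propagation~\cite{wiedmann,boettcher}, or by solving linear models~\cite{shim}.
Such studies find that the power passes through a maximum as the coupling grows~\cite{newman20,boettcher}.
Third, there are general inequalities.
Perarnau-Llobet \emph{et al.}~\cite{perarnau} expressed the loss from sudden switching through relative entropies, assuming complete equilibration, and bounded the power by the norm of a commutator involving the interaction.
That norm is infinite for the reservoirs considered below.
Other results bound the heat current, for example by $\pi T^2/12$ per bosonic channel~\cite{pendry} or by sum rules~\cite{taylor}, or bound thermalization times by a multiple of the inverse temperature~\cite{abiuso,jimenez}.
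These limit the speed of a machine, but do not say when its output changes sign.

Less is known for interacting working fluids, which are of interest because of their phase transitions~\cite{campisi,arezzo}.
The work closest to ours is that of Katoorani \emph{et al.}~\cite{katoorani}, who simulated an Otto cycle of the 2d Ising model with coarse-grained second-order rates.
For selected parameters they observed that the control work disables fast cycles, that an optimal stroke duration results, and that a tenfold larger coupling disables all cycles.
They left the strong-coupling regime open.

Here we treat the same reservoirs and the same switching protocol without expanding in the coupling.
The main observation is that the system coupling operators commute with the interaction Hamiltonian.
However strong the coupling is, they change no faster than the system Hamiltonian allows, and so they cannot soften a sudden switch.
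In Sec.~\ref{sec:cycle} we turn this into bounds on the control work, the heat and the entropy production of a stroke, and we deduce the operating window of the cycle.
In Sec.~\ref{sec:tls} two-level systems provide closed formulas and show that the limits of the window are attained.
We then apply the results to the Ising model in Sec.~\ref{sec:ising} and conclude.
The derivations are given in the appendices, and we set $\hbar=k_B=1$.

\section{Finite-time quantum Otto cycle}\label{sec:cycle}

\subsection{Model and energy balance}

The working fluid consists of $N$ spins.
It is coupled alternately to a hot and a cold reservoir, $\nu\in\{h,c\}$, with temperatures $T_\nu=1/\beta_\nu$ and contact times $\tau_\nu$.
Between the contacts, unitary strokes change its Hamiltonian from $H_S^h$ to $H_S^c$ and back.
We neglect their duration, which can only overestimate the power.
When we discuss a single dissipative stroke we drop the index $\nu$.
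Its Hamiltonian is $H_S+H_I+H_B$ with
\begin{align}
H_I=\sum_{i=1}^N\sigma_i^xB_i\,,\qquad
B_i=\int_0^\infty d\omega\,g(\omega)(b_{i\omega}+b_{i\omega}^\dagger)\,,\qquad
H_B=\sum_i\int_0^\infty d\omega\,\omega\,b_{i\omega}^\dagger b_{i\omega}\,.
\end{align}
Each spin has its own bosonic modes, with $2\pi g^2(\omega)=\Gamma(\omega)\tanh(\beta\omega/2)$.
The thermal correlation function of $B_i$ is then
\begin{align}\label{eq:corr}
C(t)=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\Gamma(\omega)[1-f(\omega)]e^{-\ii\omega t}\,,\qquad
\Gamma(\omega)=\frac{\Gamma\delta^2}{\omega^2+\delta^2}\,,\qquad
f(\omega)=\frac{1}{e^{\beta\omega}+1}\,,
\end{align}
with the same $\Gamma$ and $\delta$ for both reservoirs.
This is the continuum limit of the reservoir of two-level systems in Ref.~\cite{katoorani}.
In that limit all cumulants beyond the second vanish, and only $C(t)$ matters~\cite{caldeira,makri}.

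We rely on two assumptions.
\begin{itemize}
\item As in Ref.~\cite{katoorani}, the coupling is switched suddenly, and every dissipative stroke starts with a thermal reservoir that is uncorrelated with the spins. The initial state of the spins is arbitrary.
\item The working fluid has a local energy scale $\Omega$, in the sense that $\|[H_S,\sigma_i^x]\|\le\Omega$ for all $i$.
\end{itemize}
Let $\sigma_i(t)$ denote $\sigma_i^x$ in the Heisenberg picture of the full Hamiltonian.
Since $\sigma_i^x$ commutes with $H_I+H_B$, we have
\begin{align}\label{eq:speed}
\sigma_i(t)^2=1\,,\qquad\|\dot\sigma_i(t)\|\le\Omega\qquad\text{for every }\Gamma\,.
\end{align}

The heat $Q$ of a stroke is the energy lost by the reservoir.
Switching on costs nothing on average, and switching off costs the control work $W_{\rm ctl}$.
With $\Delta E$ the energy change of the spins,
\begin{align}\label{eq:first}
W_{\rm ctl}=\sum_iw_i\,,\qquad w_i=-\ev{(\sigma_i^xB_i)(\tau)}\,,\qquad Q=\Delta E-W_{\rm ctl}\,.
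\end{align}
In a limit cycle, meaning any periodic state of operation, the net extracted work is $W=Q_h+Q_c$.
The machine is an engine if $W>0$ and a refrigerator if $Q_c>0$.
Unless stated otherwise we take $\tau_h=\tau_c=\tau$, so that the power is $P=W/(2\tau)$ and the cooling current is $I_c=Q_c/(2\tau)$.

\subsection{Bounds for a single stroke}

At any coupling strength, the heat can be written as (see App.~\ref{app:exact})
\begin{align}\label{eq:heat}
Q=\sum_i\int_{-\infty}^\infty d\omega\,\omega\,\Gamma(\omega)f(\omega)A_i(\omega)\,,\qquad
A_i(\omega)=\frac{1}{2\pi}\int_0^\tau\! dt\int_0^\tau\! du\,e^{\ii\omega(t-u)}\ev{\sigma_i(t)\sigma_i(u)}\,.
\end{align}
Identities of this Meir-Wingreen type are known~\cite{meir,saito,gribben}.
Inserting the correlation functions of the isolated system gives the ${\rm sinc}^2$ expressions of Ref.~\cite{katoorani}.
The exact correlation functions are not available for an interacting system, but Eq.~\eqref{eq:speed} constrains them enough to give three bounds.
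All three hold for every $\Gamma$, every $N$ and every initial state of the spins.

The first bound concerns the control work.
For pure dephasing, $\Omega=0$, it can be computed exactly~\cite{popovic,weber}, and after a long stroke it equals twice the reorganization energy.
For our reservoir this is
\begin{align}\label{eq:w0}
w_0=2\int_0^\infty d\omega\,\frac{g^2(\omega)}{\omega}
=\frac{\Gamma}{\pi}\left[\psi\Big(\frac12+\frac{\beta\delta}{2\pi}\Big)-\psi\Big(\frac12\Big)\right]
\end{align}
per spin, where $\psi$ is the digamma function.
For an arbitrary working fluid we find (see App.~\ref{app:control})
\begin{align}\label{eq:control}
-\frac{\Gamma}{\pi}\left[1+\ln\Big(1+\frac{\beta^2\Omega^2}{\pi^2}\Big)\right]-\frac{\Gamma\beta}{4\tau}-\frac{\Gamma\Omega}{2\delta}-\frac{\Omega^2}{\delta^2}w_0
\;\le\;w_i-w_0\;\le\;\frac{\Gamma\Omega}{2\delta}\,.
\end{align}
For $\tau\ge\beta$ and $\delta\ge T$, every spin thus costs $(\Gamma/\pi)[\ln(\beta\delta)+O(1)]$, with an error bounded in terms of $\beta\Omega$ alone.
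By Eq.~\eqref{eq:first}, a stroke without net change of the system energy heats the reservoir by this amount.
This quantifies the heating by net zero-energy transitions noticed in Ref.~\cite{katoorani}.

The second bound compares this cost with the heat that can be collected in the available time (see App.~\ref{app:time}),
\begin{align}\label{eq:timebound}
Q\le N\Gamma\left[aT\tau-\frac1\pi\ln\frac{\delta}{24\,\Omega+6/\tau}\right]\,,\qquad
a=\max_{y>0}\frac{y}{e^y+1}=0.27846\ldots
\end{align}
Both terms are linear in $\Gamma$, so a stronger coupling cannot compensate for a short stroke.
In the same appendix we show that for $\delta\ge100\max(\Omega,T)$
\begin{align}\label{eq:tau0}
Q<0\qquad\text{whenever}\qquad 0<\tau\le\tau_0=\frac{\beta}{\pi a}\ln\frac{\delta}{24\,\Omega+6T}\,.
\end{align}

The third bound shows that the control work is dissipated.
With $\Delta S$ the change of the von Neumann entropy of the spins, the Clausius inequality $Q\le T\Delta S$~\cite{esposito} is supplemented by (see App.~\ref{app:entropy})
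\begin{align}\label{eq:half}
Q\le T\Delta S-W_{\rm ctl}+Nw_0/2\,.
\end{align}
This accounts for the half of the cost that is lost on decoupling.
The other half is radiated when the coupling is switched on.
Including it, we find that for every $\epsilon>0$ there is a constant $c_\epsilon$, depending only on $\epsilon$ and $\beta\Omega$, such that
\begin{align}\label{eq:clausius}
Q\le T\Delta S-N\left[(1-\epsilon)\frac{\Gamma}{\pi}\ln(\beta\delta)-c_\epsilon\Gamma-\epsilon T\right]\qquad\text{for }\tau\ge\beta,\ \delta\ge T\,.
\end{align}

\subsection{Operating window}

We now fix $T_c<T_h$ and $\Omega$, and let $L=\ln(\beta_h\delta)$ become large.
The symbols $\lesssim$, $\gtrsim$ and $\simeq$ denote relations that hold up to a factor tending to one.
In this subsection that factor is uniform in $N$, in the Hamiltonians, in the unitary strokes, and in $\Gamma$ and $\tau$.

An engine must take heat from at least one reservoir.
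By Eq.~\eqref{eq:tau0} it therefore has $\tau\ge\beta_c$ once $L$ is large, and Eqs.~\eqref{eq:timebound} and~\eqref{eq:clausius} apply to both strokes.
In a limit cycle $\Delta S_h=-\Delta S_c\le N\ln2$.
With $x=\Gamma\tau$, we obtain for every $\epsilon>0$ and all sufficiently large $L$
\begin{align}\label{eq:Wbound}
\frac WN\le F(x)-(1-2\epsilon)\frac{2\Gamma L}{\pi}\,,\qquad
F(x)=\min\big\{a(T_h+T_c)x,\;(T_h-T_c)\ln2+2\epsilon T_h\big\}\,.
\end{align}
The power is $P=\Gamma W/(2x)$.
Maximizing the bound over $\Gamma$ at fixed $x$ gives $P/N\le\pi F^2/[16(1-2\epsilon)Lx]$, and $F^2$ is at most the product of the two entries of the minimum.
Hence every engine obeys
\begin{align}\label{eq:engine}
\Gamma\lesssim\frac{\pi(T_h-T_c)\ln2}{2L}\,,\qquad
\tau\gtrsim\frac{2L}{\pi a(T_h+T_c)}\,,\qquad
\frac PN\lesssim\frac{\pi a\ln2}{16}\,\frac{T_h^2-T_c^2}{L}\,.
\end{align}
The same steps for the cold stroke alone show that every refrigerator obeys
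\begin{align}\label{eq:fridge}
\Gamma\lesssim\frac{\pi T_c\ln2}{L}\,,\qquad
\tau_c\gtrsim\frac{L}{\pi aT_c}\,,\qquad
\frac{I_c}{N}\lesssim\frac{\pi a\ln2}{8}\,\frac{T_c^2}{L}\,,
\end{align}
where the first two conditions hold for any $\tau_h$.

Equations~\eqref{eq:engine} and~\eqref{eq:fridge} are our main result.
They show that no cycle of any duration survives the wideband limit at fixed $\Gamma$.
They also lie below the single-channel bound of Ref.~\cite{pendry} by a factor of order $L$, and the required times exceed the thermal time $\beta$ by such a factor.
In Sec.~\ref{sec:tls} we show that both bounds on $\Gamma$ and the bound on $\tau_c$ have optimal constants.
The other three have the optimal dependence on $L$.

\subsection{Frictionless working fluids}

For the frictionless cycles of Ref.~\cite{katoorani}, the inequalities can be replaced by asymptotic equalities.
Suppose that the system Hamiltonian is diagonal in the $\sigma^z$ basis throughout the cycle, so that the unitary strokes leave the populations unchanged.
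The Fermi-Golden-Rule (FGR) rate for a spin flip that changes the energy by $\varepsilon$ is $\Gamma(\varepsilon)f(\varepsilon)$.
Let $\Delta E_\nu^{\rm FGR}$ be the energy changes in the limit cycle of the resulting rate equation.
Then every limit cycle of the exact dynamics satisfies (see App.~\ref{app:fgr})
\begin{align}\label{eq:fgr}
\left|Q_\nu-\Delta E_\nu^{\rm FGR}+N\Gamma L/\pi\right|\le c\,\Gamma
\end{align}
for all $\Gamma$, all $\tau_\nu\ge\beta_\nu$ and all $\delta\ge T_h$.
The constant $c$ depends only on the two system Hamiltonians and the temperatures.
It matters that $c$ is independent of $\delta$, because the relevant couplings have $\beta\Gamma L$ of order one.
The general error bounds for Markovian master equations~\cite{mozgunov,nathan} involve $\int|C(t)|dt$, which grows like $\Gamma L$, and they are not small there.

Let ${\cal W}(x)$ be the wideband limit of $(\Delta E_h^{\rm FGR}+\Delta E_c^{\rm FGR})/N$ at fixed $x=\Gamma\tau$.
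It is continuous, obeys $|{\cal W}|\le c\min(1,x)$, and is approached with an error of order $\min(1,x)/\delta^2$ (see App.~\ref{app:limit}).
For large $L$, strokes with $\tau<\beta_c$ yield no work by Eq.~\eqref{eq:tau0}, and all other strokes give
\begin{align}\label{eq:net}
\frac WN={\cal W}(x)-\frac{2\Gamma}{\pi}[L+O(1)]+O\big(\min(1,x)/\delta^2\big)\,.
\end{align}
Assume that ${\cal W}$ is positive somewhere.
The sign of Eq.~\eqref{eq:net} fixes the largest coupling and the shortest stroke for which an engine exists.
The power is again quadratic in $\Gamma$ at fixed $x$.
For a given working fluid we thus obtain
\begin{align}\label{eq:sharp}
\Gamma_{\max}\simeq\frac{\pi}{2L}\sup_x{\cal W}(x)\,,\qquad
\tau_{\min}\simeq\frac{2L}{\pi\sup_x[{\cal W}(x)/x]}\,,\qquad
\frac{P_{\max}}{N}\simeq\frac{\pi}{16L}\max_{x:\,{\cal W}(x)>0}\frac{{\cal W}(x)^2}{x}\,.
\end{align}
These optima are taken over the exact dynamics at all couplings and all stroke durations.
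The results for cooling follow by replacing ${\cal W}$ with the FGR cooling heat per spin and $L$ with $L/2$.

If $x_*$ maximizes ${\cal W}^2/x$, the optimal coupling is $\Gamma_*\simeq\pi{\cal W}(x_*)/(4L)$ and the optimal duration is $\tau_*\simeq x_*/\Gamma_*$.
Each dissipative stroke then costs a quarter of the work $N{\cal W}$ delivered by the spins, and half of that work remains.
If $H_S^c=(1-\eta_{\rm O})H_S^h$, the hot stroke raises the system energy by $N{\cal W}/\eta_{\rm O}$.
The efficiency at maximum power is therefore
\begin{align}\label{eq:emp}
\eta_*=\frac{W}{Q_h}\simeq\frac{1/2}{1/\eta_{\rm O}-1/4}=\frac{2\eta_{\rm O}}{4-\eta_{\rm O}}\,,
\end{align}
whatever the interactions between the spins.
The same function of the Carnot efficiency is known from Brownian engines~\cite{schmiedl}, where the losses come from friction.

\section{Two-level system}\label{sec:tls}

For $H_S^\nu=\omega_\nu\sigma^z/2$, the excited population of the rate equation relaxes to $f_\nu=1/(e^{\beta_\nu\omega_\nu}+1)$ at the rate $\Gamma(\omega_\nu)$.
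With $x_\nu=\Gamma(\omega_\nu)\tau_\nu$, its limit cycle has
\begin{align}\label{eq:tls}
\frac{\Delta E_h^{\rm FGR}}{\omega_h}=-\frac{\Delta E_c^{\rm FGR}}{\omega_c}
=(f_h-f_c)\frac{(1-e^{-x_h})(1-e^{-x_c})}{1-e^{-x_h-x_c}}\,.
\end{align}
For equal durations this gives the known result ${\cal W}(x)=W_\infty\tanh(x/2)$ with $W_\infty=(\omega_h-\omega_c)(f_h-f_c)$~\cite{katoorani}.
The maximum of ${\cal W}^2/x$ lies at $\sinh x_*=2x_*$, that is, at $x_*\approx2.177$.
For $W_\infty>0$, Eq.~\eqref{eq:sharp} becomes, with rounded prefactors,
\begin{align}
\Gamma_{\max}\simeq\frac{\pi W_\infty}{2L}\,,\qquad
\tau_{\min}\simeq\frac{4L}{\pi W_\infty}\,,\qquad
P_{\max}\simeq0.0572\,\frac{W_\infty^2}{L}\,,\qquad
\frac{\Gamma_*}{\Gamma_{\max}}\simeq0.398\,,\qquad
\frac{\tau_*}{\tau_{\min}}\simeq2.73\,.
\end{align}
Together with the analogous formulas for cooling, this shows that independent spins attain the dependence on $L$ in all six bounds~\eqref{eq:engine} and~\eqref{eq:fridge}.
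At fixed $\Omega$, interactions can improve the power per spin by a bounded factor at most.

A single spin also attains the shortest cooling stroke.
Choose $\beta_c\omega_c=1+a$, for which $\omega_cf_c=aT_c$, and let $\Gamma\to0$ at fixed $\tau_c$ and $x_h$.
Equations~\eqref{eq:fgr} and~\eqref{eq:tls} give
\begin{align}
\frac{Q_c}{\Gamma}=\frac{(aT_c-\omega_cf_h)\,\tau_c}{1+\omega_c^2/\delta^2}-\frac L\pi+O(1)\,.
\end{align}
Since $f_h$ can be made arbitrarily small, the constant $1/(\pi a)\approx1.143$ in Eq.~\eqref{eq:fridge} cannot be increased when $\tau_h$ is free.

The largest couplings are reached with a degenerate upper level, a spectrum familiar from Ref.~\cite{allahverdyan}.
Give one configuration of $N$ spins the energy zero and all others the energy $E_\nu$.
For $\beta_\nu E_\nu=(1\mp\epsilon)N\ln2$ and large $N$, the thermal weight of the upper level tends to one for the upper sign and to zero for the lower sign.
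With the upper sign for the hot stroke and the lower sign for the cold stroke, ${\cal W}(\infty)$ approaches $[(1-\epsilon)T_h-(1+\epsilon)T_c]\ln2$.
With the opposite choice, the cooling heat per spin approaches $(1-\epsilon)T_c\ln2$.
We fix a large $N$, and with it $\Omega$, and then apply Eq.~\eqref{eq:sharp}.
It follows that the bounds on $\Gamma$ in Eqs.~\eqref{eq:engine} and~\eqref{eq:fridge} are the best that hold for all working fluids.

\section{Anisotropic 2d Ising model}\label{sec:ising}

For the Ising Hamiltonian
\begin{align}
H_S^\nu=-J_x^\nu\sum_{mn}\sigma^z_{mn}\sigma^z_{m+1,n}-J_y^\nu\sum_{mn}\sigma^z_{mn}\sigma^z_{m,n+1}
\end{align}
we can take $\Omega_\nu=4(|J_x^\nu|+|J_y^\nu|)$ for every lattice size.
The window~\eqref{eq:engine}, \eqref{eq:fridge} therefore persists in the thermodynamic limit, also for cycles that touch or cross the phase transition.
On each finite lattice the optima are given by Eq.~\eqref{eq:sharp}, where ${\cal W}$ is the work of classical Glauber dynamics.

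The constant in the limit cycle estimate~\eqref{eq:fgr} depends on the lattice size.
For a single stroke this dependence can be removed.
Starting the exact dynamics and the rate equation from the same populations, we find for $\tau\ge\beta$ and $\delta\ge T$ (see App.~\ref{app:lattice})
\begin{align}\label{eq:lattice}
\left|\frac{Q-\Delta E^{\rm FGR}}{N}+\frac{\Gamma}{\pi}\ln(\beta\delta)\right|\le c\,\Gamma\,(1+\Gamma\tau)^6\,,
\end{align}
where $c$ depends only on $\beta\Omega$.
At fixed $\Gamma\tau$ the error is smaller than the control work by a factor of order $L$.

The explicit bounds are also useful at moderate bandwidth.
The engine of Ref.~\cite{katoorani} has $\beta_c=3\beta_h$, $\beta_h\delta=10^3$, and isotropic couplings $\beta_hJ^c=0.1837$ and $\beta_hJ^h=0.3760$.
Thus $\beta_h\Omega_c=1.4696$, $\beta_h\Omega_h=3.008$ and $\eta_{\rm O}\approx0.5114$.
In units with $T_h=1$, Eq.~\eqref{eq:timebound} gives
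\begin{align}
\frac{\pi W}{N\Gamma}\le1.167\,\tau-\ln\frac{1000}{72.2+6/\tau}-\ln\frac{1000}{35.3+6/\tau}\,.
\end{align}
The right-hand side is convex and is negative at $\tau=0.01$ and at $\tau=5$.
Shorter strokes are covered by Eq.~\eqref{eq:tau0}.
For $\tau\ge5$ we use $\pi w_0^h/\Gamma\approx7.033$ and $\pi w_0^c/\Gamma\approx8.132$ in Eq.~\eqref{eq:control}, and find that the two strokes together cost at least $3.43\,\Gamma$ per spin.
The spins deliver the work $\eta_{\rm O}\Delta E_h$, and Eqs.~\eqref{eq:first} and~\eqref{eq:half} imply $\Delta E_h/N\le\ln2+w_0^h/2$.
Hence $W/N\le0.355-2.85\,\Gamma$.
For every lattice size, the exact dynamics therefore has
\begin{align}
W<0\qquad\text{if}\qquad\tau\le5\beta_h\qquad\text{or}\qquad\beta_h\Gamma\ge1/8\,.
\end{align}
The second-order simulations of Ref.~\cite{katoorani} found no working cycle at a dimensionless coupling of $0.1$.
Our threshold is close to this value, and it excludes a revival of the engine at any stronger coupling.
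For the same Ising couplings, the efficiency at maximum power~\eqref{eq:emp} tends to $0.293$ at large bandwidth.

\section{Conclusions}

The failure of fast and of strongly coupled Otto cycles seen in Ref.~\cite{katoorani} is a property of the exact dynamics.
It is shared by all spin working fluids whose local energy scale is small compared with the reservoir bandwidth.
Each contact costs about $\Gamma L/\pi$ per spin, while the gain is limited both by the contact time and by the entropy of a spin.
This confines useful operation to couplings of order $T/L$ or less and to strokes of order $L/T$ or more, and it limits the power per spin to order $T^2/L$.

We have not determined the best constants, over all working fluids, for the power, the cooling current and the shortest engine stroke.
The asymptotic formulas also converge slowly, since $L$ grows only logarithmically.
At moderate bandwidth the explicit bounds~\eqref{eq:control}--\eqref{eq:half} should be used.
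Finally, all results refer to sudden switching and to reservoirs that are reset between contacts.
They do not restrict smooth switching protocols.

\appendix

\section{Exact heat and control work}\label{app:exact}

\subsection{Reservoir kernels}

We write $C(t)=C_R(t)-\ii k(t)/2$ with real $C_R$ and $k$.
For $t>0$, Eq.~\eqref{eq:corr} gives
\begin{align}
C_R(t)=\frac{\Gamma\delta}{4}e^{-\delta t}\,,\qquad
k(t)=\frac1\pi\int_0^\infty d\omega\,\Gamma(\omega)\tanh\frac{\beta\omega}{2}\sin\omega t
=\int_0^\infty ds\,K(t,s)\frac{\Gamma T}{\sinh\pi Ts}\,.
\end{align}
Here $\Gamma T/\sinh\pi Ts$ is the wideband sine transform, and $K(t,s)=\frac\delta2(e^{-\delta|t-s|}-e^{-\delta(t+s)})\ge0$ represents multiplication by $\delta^2/(\omega^2+\delta^2)$.
In particular $k\ge0$.
The moments of $K$ are
\begin{align}\label{eq:moments}
\int_0^\infty K\,dt=1-e^{-\delta s}\,,\qquad
\int_0^\infty tK\,dt=s\,,\qquad
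\int_0^\infty t^2K\,dt=s^2+\frac{2(1-e^{-\delta s})}{\delta^2}\,.
\end{align}
The function $D(t)=\int_t^\infty k(u)du$ is positive and decreasing, with $D(0)=w_0$.
The first identity in Eq.~\eqref{eq:moments} and the series $1/\sinh y=2\sum_{n\ge0}e^{-(2n+1)y}$ yield Eq.~\eqref{eq:w0}.
The other two yield
\begin{align}\label{eq:D}
\int_0^\infty D\,dt=\frac{\Gamma\beta}{4}\,,\qquad
D(t)\le\frac{\Gamma\beta}{4t}\,,\qquad
\int_0^\infty tD\,dt\le c\,\Gamma\beta(\beta+1/\delta)\,,
\end{align}
with a numerical constant $c$.
Unlike $D(0)$, these quantities stay bounded as $\delta\to\infty$.

\subsection{Wick identity and heat}

By Wick's theorem, the term of order $2n$ in the Dyson series of the reduced dynamics is bounded by $(2n-1)!!\,[4N^2C(0)\tau^2]^n/(2n)!$.
The series thus converges absolutely for all $\Gamma$ and $\tau$, also with finitely many further operators inserted.
For the same reason we may work with finitely many modes whenever this is convenient and take the continuum limit afterwards.

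Let $Y$ act on the spins, and let $\Phi$ be linear in the modes attached to spin $i$.
In each term of the series for $\ev{(Y\Phi)(t)}$, the operator $\Phi$ is contracted with one interaction vertex.
Summing over all other vertices restores the full evolution, so that
\begin{align}\label{eq:wick}
\ev{(Y\Phi)(t)}=-\ii\int_0^tdu\,\big[\ev{\Phi(t)B_i(u)}_0\ev{Y(t)\sigma_i(u)}-\ev{B_i(u)\Phi(t)}_0\ev{\sigma_i(u)Y(t)}\big]\,.
\end{align}
The subscript $0$ refers to the free thermal reservoir.

A discrete mode $b$ with frequency $\omega$ and coupling $g$ obeys $d\ev{b^\dagger b}/dt=\ii g\ev{\sigma_i^x(b-b^\dagger)}$.
With $n=1/(e^{\beta\omega}-1)$, Eq.~\eqref{eq:wick} gives
\begin{align}
\frac{d\ev{b^\dagger b}}{dt}=2g^2\,{\rm Re}\int_0^tdu\,\big[(1+n)e^{-\ii\omega(t-u)}-ne^{\ii\omega(t-u)}\big]\ev{\sigma_i(t)\sigma_i(u)}\,.
\end{align}
Over the stroke, the occupation changes by $2\pi g^2[(1+n)A_i(-\omega)-nA_i(\omega)]$.
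We multiply by $-\omega$ and sum over the modes.
Using $n\tanh(\beta\omega/2)=f(\omega)$ and $(1+n)\tanh(\beta\omega/2)=f(-\omega)$, we arrive at Eq.~\eqref{eq:heat}.

\subsection{Control work}\label{app:control}

Let $\Psi$ be a purification of the initial state, and put $\xi(t)=\sigma_i(t)\Psi$.
By Eq.~\eqref{eq:speed}, this curve lies on the unit sphere and has speed at most $\Omega$.
The function $G(v)=\ev{\xi(\tau),\xi(\tau-v)}$ therefore satisfies
\begin{align}
0\le1-{\rm Re}\,G(v)=\tfrac12\|\xi(\tau)-\xi(\tau-v)\|^2\le h(v)\equiv\min(\Omega^2v^2/2,\,2)\,,\qquad|{\rm Im}\,G(v)|\le\Omega v\,.
\end{align}
Equation~\eqref{eq:wick} with $Y=\sigma_i^x$ and $\Phi=B_i$ reads
\begin{align}
w_i=\int_0^\tau dv\,[k\,{\rm Re}\,G-2C_R\,{\rm Im}\,G]
=w_0-D(\tau)-\int_0^\tau dv\,k\,(1-{\rm Re}\,G)-2\int_0^\tau dv\,C_R\,{\rm Im}\,G\,.
\end{align}
The last term has modulus at most $\Gamma\Omega/(2\delta)$.
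From Eq.~\eqref{eq:moments} we have $\int_0^\infty K(v,s)h(v)dv\le h(s)+(\Omega/\delta)^2(1-e^{-\delta s})$.
With $\lambda=\beta\Omega/\pi$, it follows that
\begin{align}
\int_0^\infty kh\,dv-\frac{\Omega^2}{\delta^2}w_0
\le\frac\Gamma\pi\int_0^\infty dy\,\frac{\min(\lambda^2y^2/2,\,2)}{\sinh y}
\le\frac\Gamma\pi\left[1+2\ln\coth\frac1\lambda\right]
\le\frac\Gamma\pi\left[1+\ln(1+\lambda^2)\right]\,.
\end{align}
Here we split the integral at $y=2/\lambda$ and used $\sinh y\ge y$.
Together with Eq.~\eqref{eq:D}, this proves Eq.~\eqref{eq:control}.

\section{Bound from the contact time}\label{app:time}

\subsection{General stroke duration}

Let $Q_i$ be the contribution of spin $i$ to Eq.~\eqref{eq:heat}.
The spectrum $A_i(\omega)=\|\int_0^\tau e^{-\ii\omega t}\xi(t)dt\|^2/(2\pi)$ is nonnegative, and its integral is $\tau$.
For $\omega>0$ we have $\omega\Gamma(\omega)f(\omega)\le a\Gamma T$.
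For $\omega=-y<0$ we have $\omega\Gamma(\omega)f(\omega)=y\Gamma(y)[f(y)-1]\le a\Gamma T-y\Gamma(y)$.
After an integration by parts in $A_i$, any function $m$ with $0\le m(y)\le\Gamma(y)/y$ thus gives
\begin{align}
Q_i\le a\Gamma T\tau-R\,,\qquad
R=\int_0^\infty\frac{dy}{2\pi}\,m(y)\Big\|\xi(0)-e^{\ii y\tau}\xi(\tau)+\int_0^\tau dt\,e^{\ii yt}\dot\xi(t)\Big\|^2\,.
\end{align}
We expand the square and discard the nonnegative term quadratic in $\dot\xi$.
In terms of $M(t)=\int_0^\infty m(y)e^{\ii yt}dy/(2\pi)$, this leaves
\begin{align}\label{eq:R}
R\ge2M(0)-2|M(\tau)|-4\Omega\int_0^\infty|M(t)|\,dt\,.
\end{align}
Since $e^{-z}\le1/(1+z^2)$ for $z\ge0$, we may choose $m(y)=\Gamma e^{-y/\delta}(1-e^{-sy})^2/y$ with any $s>0$.
Then
\begin{align}
M(t)=\frac{\Gamma}{2\pi}\int_0^sdu\int_0^sdv\,\frac{1}{(1/\delta+u+v-\ii t)^2}\,.
\end{align}
The integrand has modulus at most $1/[t^2+(u+v)^2]$, and hence
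\begin{align}
M(0)=\frac{\Gamma}{2\pi}\ln\frac{(1+\delta s)^2}{1+2\delta s}\ge\frac{\Gamma}{2\pi}\ln\frac{\delta s}{2}\,,\qquad
|M(\tau)|\le\frac{\Gamma s^2}{2\pi\tau^2}\,,\qquad
\int_0^\infty|M|\,dt\le\frac{\Gamma s\ln2}{2}\,.
\end{align}
Equation~\eqref{eq:R} becomes $R\ge(\Gamma/\pi)[\ln(\delta s/2)-s^2/\tau^2-2\pi\Omega s\ln2]$.
For $1/s=2\pi\Omega\ln2+1/\tau$, the two subtracted terms add up to at most one.
Since $4\pi e\ln2<24$ and $2e<6$, we obtain Eq.~\eqref{eq:timebound}.

\subsection{Short strokes}

Let $\delta\ge100\max(\Omega,T)$.
The bracket in Eq.~\eqref{eq:timebound} is convex in $\tau$.
It is negative at $\tau=10/\delta$, because $\ln(1/0.84)>\pi a/10$.
It is negative at $\tau=\tau_0$, because $\ln(100/30)>\pi a$ implies $\tau_0>\beta$.
This proves Eq.~\eqref{eq:tau0} for $\tau\ge10/\delta$.

For $\tau<10/\delta$ we insert $f(\omega)=[1-\tanh(\beta\omega/2)]/2$ in Eq.~\eqref{eq:heat}.
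The first part can be evaluated in the time domain, where only the imaginary part of the spin correlation function contributes,
\begin{align}\label{eq:odd}
\frac12\int d\omega\,\omega\Gamma(\omega)A_i(\omega)
\le\frac{\Gamma\delta^2}{4}\int_0^\tau\! dt\int_0^\tau\! du\,e^{-\delta|t-u|}\,\Omega|t-u|
\le\frac{\Gamma\delta\Omega\tau^2}{4e}<0.001\,\Gamma\delta^2\tau^2\,.
\end{align}
The second part is subtracted and has a nonnegative integrand, so we may restrict it to $|\omega|\le0.3\,\delta$.
There the unit vector $e^{-\ii\omega t}\xi(t)$ has speed at most $0.31\,\delta<\pi/\tau$.
The real part of its overlap with its value at $\tau/2$ is at least $\cos[\pi(t-\tau/2)/\tau]$, which implies $A_i(\omega)\ge2\tau^2/\pi^3$.
With $\tanh(\beta\omega/2)\ge1-2e^{-\beta\omega}$ we find
\begin{align}
\frac12\int d\omega\,\omega\Gamma(\omega)\tanh\frac{\beta\omega}{2}A_i(\omega)
\ge\frac{2\tau^2}{\pi^3}\,\frac{\Gamma(0.045\,\delta^2-2T^2)}{1.09}>0.002\,\Gamma\delta^2\tau^2\,.
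\end{align}
This exceeds Eq.~\eqref{eq:odd}, so $Q_i<0$.

\section{Bound from the entropy balance}\label{app:entropy}

\subsection{Loss on decoupling}

We use finitely many modes, so that all entropies are finite, and denote the thermal reservoir state by $\rho_B$.
The total entropy is conserved.
At the end of the stroke, the conditional entropy of the reservoir given the spins is therefore $S(\rho_B)-\Delta S$.

Now imagine that all $\sigma_i^x$ are measured, with outcomes $s_i$, and that each mode is displaced according to $b_{i\omega}\to b_{i\omega}+s_ig/\omega$, as in the polaron transformation.
Let $\tilde\rho_B$ be the resulting reservoir state, averaged over the outcomes.
The measurement cannot lower the conditional entropy, by strong subadditivity.
The displacement leaves it unchanged, and the averaging cannot lower it, by concavity.
Thus
\begin{align}
S(\tilde\rho_B)-S(\rho_B)\ge-\Delta S\,,\qquad
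{\rm Tr}\{H_B(\tilde\rho_B-\rho_B)\}=-Q-W_{\rm ctl}+Nw_0/2\,,
\end{align}
where the second relation follows by expanding the displaced $H_B$.
In terms of the relative entropy, these two relations give
\begin{align}\label{eq:rel}
Q\le T\Delta S-W_{\rm ctl}+Nw_0/2-T\,S(\tilde\rho_B\|\rho_B)\,.
\end{align}
Dropping the last term proves Eq.~\eqref{eq:half}.

\subsection{Loss on coupling}

The displaced Heisenberg operators $\tilde b_{i\omega}=b_{i\omega}+(g/\omega)\sigma_i$ obey $d\tilde b_{i\omega}/dt=-\ii\omega\tilde b_{i\omega}+(g/\omega)\dot\sigma_i$.
Hence
\begin{align}\label{eq:dressed}
e^{\ii\omega\tau}\tilde b_{i\omega}(\tau)=b_{i\omega}(0)+\frac{g}{\omega}\Big[\sigma_i(0)+\int_0^\tau dt\,e^{\ii\omega t}\dot\sigma_i(t)\Big]\,.
\end{align}
The term with $\sigma_i(0)$ is the radiation emitted on switching on.
We detect it with wave packets that are short compared with $1/\Omega$.

Take a small $\epsilon>0$ and a smooth function $0\le\chi\le1$, supported in $(1,1+\epsilon)$, with $\int\chi\ge\epsilon-\epsilon^2$.
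Write $\hat\chi(t)=\int\chi(y)e^{\ii yt}dy$.
Let $\omega_j=(1+\epsilon)^j\omega_0$ for $j\ge0$, with $\beta\omega_0$ so large that
\begin{align}\label{eq:omega0}
\Omega\|\hat\chi\|_1\le\epsilon^2\omega_0\,,\qquad
\tanh\frac{\beta\omega_0}{2}\ge1-\epsilon\,,\qquad
\sum_{j\ge0}\left[\frac{\beta\omega_j}{\epsilon(e^{\beta\omega_j}-1)}-\ln\big(1-e^{-\epsilon\beta\omega_j}\big)\right]\le\epsilon\,.
\end{align}
This choice depends only on $\epsilon$ and $\beta\Omega$.
For every spin $i$ and every $j$ with $\omega_{j+1}\le\epsilon\delta$, define the normalized mode
\begin{align}
d_{ij}=\frac{1}{Z_j}\int d\omega\,\chi\Big(\frac{\omega}{\omega_j}\Big)\frac{\omega}{g(\omega)}e^{\ii\omega\tau}b_{i\omega}\,,\qquad
Z_j^2=\int d\omega\,\chi^2\frac{\omega^2}{g^2}\le\frac{2\pi\epsilon\omega_j^3}{\Gamma}\,\frac{(1+\epsilon)^2(1+\epsilon^2)}{1-\epsilon}\,.
\end{align}
For each spin these modes have disjoint frequency supports.
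In $\rho_B$ they are therefore independent and thermal, with occupations $n_j\le1/(e^{\beta\omega_j}-1)$.
Let $\tilde n_{ij}$ be their occupations in $\tilde\rho_B$.
We insert Eq.~\eqref{eq:dressed}, apply the result to $\Psi$, and use the triangle inequality with Eq.~\eqref{eq:speed}.
For every $\tau$ this gives
\begin{align}
\sqrt{\tilde n_{ij}}+\sqrt{n_j}\ge\frac{\omega_j\hat\chi(0)-\Omega\|\hat\chi\|_1}{Z_j}\ge\frac{\epsilon(1-2\epsilon)\omega_j}{Z_j}\,.
\end{align}
The square of the left-hand side is at most $\tilde n_{ij}/(1-\epsilon)+n_j/\epsilon$, so
\begin{align}\label{eq:occ}
\tilde n_{ij}\ge[1-O(\epsilon)]\frac{\epsilon\Gamma}{2\pi\omega_j}-\frac{n_j}{\epsilon}\,,
\end{align}
with a numerical constant in $O(\epsilon)$.

The relative entropy does not increase when both states are restricted to the modes $d_{ij}$.
We then apply the Gibbs variational inequality to the observable $\sum_{ij}\kappa_jd_{ij}^\dagger d_{ij}$ with $\kappa_j=(1-\epsilon)\beta\omega_j$,
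\begin{align}
S(\tilde\rho_B\|\rho_B)\ge\sum_{ij}\Big\{\kappa_j\tilde n_{ij}+\ln\big[1-n_j(e^{\kappa_j}-1)\big]\Big\}
\ge\sum_{ij}\Big\{\kappa_j\tilde n_{ij}+\ln\big(1-e^{-\epsilon\beta\omega_j}\big)\Big\}\,.
\end{align}
There are at least $\epsilon^{-1}\ln(\epsilon\delta/\omega_0)-1$ values of $j$.
With Eqs.~\eqref{eq:omega0} and~\eqref{eq:occ} we conclude that
\begin{align}
T\,S(\tilde\rho_B\|\rho_B)\ge N\left\{[1-O(\epsilon)]\frac{\Gamma}{2\pi}\ln(\beta\delta)-c_\epsilon\Gamma-\epsilon T\right\}\,.
\end{align}
For $\tau\ge\beta$ and $\delta\ge T$, Eq.~\eqref{eq:control} also gives $W_{\rm ctl}-Nw_0/2\ge N\Gamma[\ln(\beta\delta)/(2\pi)-c]$, with $c$ depending only on $\beta\Omega$.
Inserting both estimates in Eq.~\eqref{eq:rel} and rescaling $\epsilon$ proves Eq.~\eqref{eq:clausius}.

\section{Frictionless working fluids}\label{app:fgr}

\subsection{Rate equation with a bandwidth-independent error}

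Following Ref.~\cite{nathan}, we estimate the error of the rate equation by using the Wick identity twice.
The additional step is an integration by parts whose divergent boundary term vanishes because $(\sigma_i^x)^2=1$.

Let $H_S$ be diagonal in the $\sigma^z$ basis, and let $\delta\ge T$.
Under $H_S$ alone, an operator on $n$ spins spreads to at most $zn$ spins at any time, with $z=5$ for the Ising model and $z\le N$ in general.
In this subsection, constants $c$ depend only on $z$ and $\beta\Omega$.

We introduce the superoperators ${\cal S}_i^-=[\sigma_i^x,\cdot\,]$, ${\cal S}_i^+=\{\sigma_i^x,\cdot\,\}$ and $\dot{\cal S}_i^+=\{\ii[H_S,\sigma_i^x],\cdot\,\}$.
Their norms on trace-class operators are at most $2$, $2$ and $2\Omega$.
If ${\cal X}$ is one of them or the identity, we write
\begin{align}
\ev{Y(t){\cal X}(s)}={\rm Tr}\{Y\,{\cal U}_{t-s}\,{\cal X}\,{\cal U}_s\,\rho(0)\}\,,
\end{align}
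where ${\cal U}$ is the full evolution.
Further insertions are placed in time order.
Since ${\cal X}$ acts only on the spins, the derivation of Eq.~\eqref{eq:wick} is unchanged.
For a spin operator $Y$ and $Y_i=\ii[\sigma_i^x,Y]$ it gives
\begin{align}
\ev{(Y_iB_i)(t){\cal X}(s)}=-\int_0^tdu\,\big\langle Y_i(t)\big[\ii C_R(t-u){\cal S}_i^-(u)+\tfrac12k(t-u){\cal S}_i^+(u)\big]{\cal X}(s)\big\rangle\,.
\end{align}
We integrate by parts using $k(t-u)=\partial_uD(t-u)$.
The boundary term at $u=t$, which would contain $D(0)$, vanishes because $\{\sigma_i^x,Y_i\}=0$.
Differentiating the insertion ${\cal S}_i^+(u)$ produces $\dot{\cal S}_i^+(u)$, apart from a jump at $u=s$.
Thus
\begin{align}\label{eq:parts}
\ev{(Y_iB_i)(t){\cal X}(s)}={}&\int_0^tdu\,\big\langle Y_i(t)\big[-\ii C_R(t-u){\cal S}_i^-(u)+\tfrac12D(t-u)\dot{\cal S}_i^+(u)\big]{\cal X}(s)\big\rangle\nn
&+\tfrac12D(t)\ev{Y_i(t){\cal X}(s){\cal S}_i^+(0)}+\tfrac12D(t-s)\ev{Y_i(t)[{\cal S}_i^+,{\cal X}](s)}\,.
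\end{align}
By Eq.~\eqref{eq:D}, the modulus of this expression is at most $c\|Y\|\|{\cal X}\|[\Gamma+D(t-s)]$.
The equation of motion is
\begin{align}\label{eq:eom}
\partial_t\ev{Y(t){\cal X}(s)}=\ev{(\ii[H_S,Y])(t){\cal X}(s)}+\sum_i\ev{(Y_iB_i)(t){\cal X}(s)}\,.
\end{align}
Put $Y^{(v)}=e^{\ii H_Sv}Ye^{-\ii H_Sv}$, and let $Y$ act on $n$ spins.
Integrating the derivative of $\ev{Y^{(t-u)}(u){\cal X}(s)}$ from $u=s$ to $u=t$, we get
\begin{align}\label{eq:free}
\big|\ev{Y(t){\cal X}(s)}-\ev{Y^{(t-s)}(s){\cal X}(s)}\big|\le c\,n\|Y\|\|{\cal X}\|\,\Gamma(\beta+t-s)\,.
\end{align}

Now let $O$ be a diagonal observable on $n$ spins.
By Eq.~\eqref{eq:eom}, $d\ev{O}/dt$ is a sum of $n$ terms of the form~\eqref{eq:parts} with ${\cal X}=1$.
In each integrand we use Eq.~\eqref{eq:free} to replace $O_i(t)$ by $O_i^{(v)}(u)$, where $v=t-u$.
This leaves the expectation values at time $u$ of two diagonal operators,
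\begin{align}
[O_i^{(v)},\sigma_i^x]=2\ii\cos(\varepsilon_iv)\,\nabla_iO\,,\qquad
\{O_i^{(v)},\ii[H_S,\sigma_i^x]\}=-2\varepsilon_i\cos(\varepsilon_iv)\,\nabla_iO\,,
\end{align}
with $\nabla_iO=\sigma_i^xO\sigma_i^x-O$ and $\varepsilon_i=\nabla_iH_S$.
They commute with $H_S$, so a second use of Eq.~\eqref{eq:free} moves them from time $u$ to time $t$.
By Eq.~\eqref{eq:D}, the two replacements change $d\ev{O}/dt$ by at most $c\,n^2\|O\|\Gamma^2\beta$.
Finally we extend the integral over $v$ to infinity, which produces the FGR rate,
\begin{align}
\int_0^\infty dv\,[2C_R(v)-\varepsilon D(v)]\cos\varepsilon v=\frac{\Gamma(\varepsilon)}{2}\Big[1-\tanh\frac{\beta\varepsilon}{2}\Big]=\Gamma(\varepsilon)f(\varepsilon)\,.
\end{align}
The added tail and the boundary term in Eq.~\eqref{eq:parts} are controlled by $\vartheta(t)=D(t)+\int_t^\infty(2C_R+\Omega D)dv$.
With the generator ${\cal G}O=\sum_i\Gamma(\varepsilon_i)f(\varepsilon_i)\nabla_iO$, we have shown
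\begin{align}\label{eq:rate}
\Big|\frac{d\ev{O}}{dt}-\ev{{\cal G}O}\Big|\le c\,n^2\|O\|\,[\Gamma^2\beta+\vartheta(t)]\,,\qquad
\int_0^\infty\vartheta\,dt\le c\,\Gamma\beta\,.
\end{align}

\subsection{Limit cycle}\label{app:limit}

Here constants may depend on the two system Hamiltonians and the temperatures.
For $\delta\ge T_h$, all single-flip rates divided by $\Gamma$ lie in a compact subset of $(0,\infty)$.
The rate equations are therefore irreducible, and their propagators decay like $c\,e^{-\Gamma t/c}$ on vectors with zero sum.
Let $\Lambda_\nu$ be the propagator for a full stroke.
By Eq.~\eqref{eq:rate} and variation of constants, the exact stroke maps the vector of populations $p$ to
\begin{align}\label{eq:map}
\Lambda_\nu p+e_\nu\,,\qquad\|e_\nu\|_1\le c\,\Gamma\,,
\end{align}
where $e_\nu$ has zero sum.
This holds for all stroke durations.

Put $y=\min\{1,\Gamma(\tau_h+\tau_c)\}$.
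Then $\|\Lambda_h-1\|\le cy$, and on vectors with zero sum $\|(1-\Lambda_c\Lambda_h)^{-1}\|\le c/y$.
For small $y$, the second estimate holds because $\Lambda_c\Lambda_h-1$ equals, up to $O(y^2)$, $y$ times an irreducible generator with rates in the same compact set.
For $y$ bounded away from zero, one of the two matrices has all entries bounded below and is a strict contraction.

The populations $p$ at the start of the hot stroke of an exact limit cycle obey $(1-\Lambda_c\Lambda_h)p=\Lambda_ce_h+e_c$.
They thus differ from the FGR populations by at most $c\Gamma/y$.
Their change $(\Lambda_h-1)p+e_h$ during the hot stroke differs from its FGR value by at most $c\Gamma$.
The change during the cold stroke is the opposite one.
Hence $|\Delta E_\nu-\Delta E_\nu^{\rm FGR}|\le c\Gamma$, and Eqs.~\eqref{eq:first} and~\eqref{eq:control} give Eq.~\eqref{eq:fgr}.

The same argument compares the rate equation at finite $\delta$ with its wideband limit.
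In that case Eq.~\eqref{eq:map} holds with $\|e_\nu\|_1\le cy/\delta^2$, and the energy changes differ by $O(y/\delta^2)$.
The bound $|{\cal W}|\le c\min(1,x)$ follows from $\|\Lambda_h-1\|\le cy$.

\subsection{Large Ising lattices}\label{app:lattice}

Let $O$ be the product of the two $\sigma^z$ operators on a bond, and put $O_t=e^{t{\cal G}}O$.
The exact and the FGR expectation values of $O$ at the end of the stroke differ by
\begin{align}\label{eq:duhamel}
\ev{O(\tau)}-\ev{O_\tau(0)}=\int_0^\tau dt\,\Big[\frac{d\ev{Y(t)}}{dt}-\ev{({\cal G}Y)(t)}\Big]_{Y=O_{\tau-t}}\,.
\end{align}
Let $O_t^r$ be obtained from $O_t$ by fixing all spins at lattice distance greater than $r$ from the bond to $+1$.
All rates are at most $\Gamma$, so the rate equation can be realized by independent Poisson clocks of rate $\Gamma$ that trigger local updates~\cite{liggett}.
The fixed spins can affect the bond only if the clocks on a path of $r+1$ sites ending at the bond ring in temporal order.
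There are at most $2\cdot4^r$ such paths, which gives
\begin{align}
\|O_t-O_t^r\|\le\min\left\{2,\frac{(4\Gamma t)^{r+1}}{(r+1)!}\right\}\,.
\end{align}
We apply Eq.~\eqref{eq:rate} to each term of $O_t=O_t^0+\sum_{r\ge1}(O_t^r-O_t^{r-1})$, with $n\le c(r+1)^2$.
The sum of $n^2$ times the norms of these terms is at most $c(1+\Gamma\tau)^5$.
The time integral in Eq.~\eqref{eq:duhamel} contributes a further factor $c\,\Gamma\beta(1+\Gamma\tau)$.
Summing over the bonds and using Eqs.~\eqref{eq:first} and~\eqref{eq:control} proves Eq.~\eqref{eq:lattice}.

\end{document}
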